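\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\RQ}{\mathrm{RQ}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Rs}{\mathrm{R}^{\#}}
\newcommand{\Rss}{\mathrm{R}^{\#\#}}
\newcommand{\Rh}{\mathrm{R}^{\#1/2}}
\newcommand{\Ro}[1]{\mathrm{R}^{\#}_{#1}}
\newcommand{\LP}{\mathcal{P}}
\newcommand{\no}{{\sim}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}

\title{Relevant Peano Arithmetic with Admissible\\ Disjunctive Syllogism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
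We give an effectively axiomatized relevant arithmetic in which disjunctive syllogism (Ackermann's rule $\gamma$) is admissible. It lies strictly between Meyer's relevant Peano arithmetic $\Rs$ and its closure $\Rss$ under the $\omega$-rule. This answers the question that Friedman and Meyer raised in 1992, after showing that $\gamma$ fails for $\Rs$. The new axioms come from negation-free schemes of the same shape as induction, and no rule is added.

A forcing argument shows that all these schemes follow from ordinary induction once order is taken as a primitive, governed by finitely many axioms. One of the resulting theories admits $\gamma$, contains classical Peano arithmetic, and still has a two-element model in which $0=1$ fails.

For $\Rs$ itself, we prove that $\gamma$ is admissible up to the single disjunct ``some successor is zero'', and that no finite set of theorems of $\Rss$ suffices to remove this disjunct.
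\end{abstract}

\noindent\textbf{MSC2020 Classification:} 03B47, 03B53, 03F30, 03F50

\medskip\noindent\textbf{Keywords:} Relevant arithmetic; paraconsistent logic; disjunctive syllogism; admissible rules

\section{Introduction}

Peano arithmetic, $\PA$, rests on classical logic, where one contradiction would make every sentence a theorem. In the 1970s, Meyer \cite{Meyer76} proposed to keep the Peano postulates and change the logic to the relevant logic R. The resulting theory $\Rs$ has finite inconsistent models \cite{Meyer76,MM}, and inspection of a two-element model shows that it does not prove $0=1$. Can an arithmetic of this kind retain all of classical number theory?

The matter turns on modus ponens for the material conditional:
$$(\gamma)\qquad \text{from } A \text{ and } \no A\lor B, \text{ infer } B.$$
Relevant logic does not have this rule. However, a theory may \emph{admit} it, in the sense that its theorems are closed under it. The logic R admits $\gamma$ \cite{MD}, and so does its quantified version $\RQ$ \cite{MDL}. Meyer \cite{Meyer98} proved the same for $\Rss$, the extension of $\Rs$ by the $\omega$-rule, but that theory is not effectively axiomatizable.

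For $\Rs$ the hope was refuted by Friedman and Meyer \cite{FM}. They used the field of complex numbers to find a negation-free theorem of $\PA$ that $\Rs$ does not prove, and concluded that $\gamma$ fails. Their central question was whether some effectively axiomatizable system between $\Rs$ and $\Rss$ formalizes arithmetic on relevant principles and admits $\gamma$ ``in a natural way''. The hypothetical system became known as $\Rh$. Logan and Leach-Krouse \cite{LL} have suggested where to look for candidates, but we know of no earlier solution.

\bigskip
Naturalness is an informal requirement. It must at least exclude the solution that simply adopts $\gamma$ as a rule. We take the problem to ask for a theory with the following properties:
\begin{enumerate}
\item It arises from $\Rs$ by adding an effectively given set of axioms, with no change to the logic or its rules.
\item The new axioms are principles about numbers, and can be motivated without reference to $\gamma$.
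\item It is contained in $\Rss$, and so keeps Meyer's finite models.
\item It admits $\gamma$, and its $\to$-free theorems are exactly those of $\PA$.
\end{enumerate}
We construct such a theory, and take over the name $\Rh$ for it.

\bigskip
Our starting point is the paraconsistent set theory of Khomskii and Oddsson \cite{KO}. They describe a non-classical set by two \emph{classical} sets: its $!$-extension, where membership is true, and its $?$-extension, where membership is not false. They then choose the axioms so that ordinary mathematics applies to these extensions, rather than copying the classical axioms literally. We do the same for arithmetical predicates. Meyer's proof of $\gamma$ for $\Rss$ can be read as placing a classical predicate between the two extensions of each formula. It needs the $\omega$-rule only to the extent that these extensions must obey classical induction, and that much can be secured by effective axioms. After the preliminaries in Section \ref{logic}, this is carried out in Sections \ref{predicates}--\ref{gamma}. The answer to the question is Theorem \ref{main}.

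The axioms of $\Rh$ are selected by provability in classical arithmetic, and a relevantist may want an independent justification for them. Sections \ref{forcing} and \ref{order} provide one. By forcing with pairs of a positive and a negative extension, we derive them from ordinary induction and finitely many axioms for a primitive order relation. These theories with order admit $\gamma$ as well, and one of them keeps Meyer's finitary proof of non-triviality (Theorem \ref{ordermain}). The same argument identifies the least extension of $\Rs$ that admits $\gamma$ (Theorem \ref{least}). Section \ref{finite} strengthens the theorem of Friedman and Meyer: without a new primitive, finitely many axioms can never be enough.

\section{The Logic $\RQ$ and relevant arithmetic}\label{logic}

The material in this section is standard, and the arithmetical part is essentially due to Meyer. We include the arguments that will be needed again in a larger language. The meta-theory is classical throughout.

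\subsection{Proof system}

The primitive symbols are $\to$, $\land$, $\no$ and $\forall$. We define $\lor$ and $\exists$ by De Morgan duality, $A\leftrightarrow B$ as $(A\to B)\land(B\to A)$, and $A\circ B$ as $\no(A\to\no B)$. The axioms of $\RQ$ are:
\begin{enumerate}
\item $A\to A$
\item $(A\to B)\to((B\to C)\to(A\to C))$
\item $A\to((A\to B)\to B)$
\item $(A\to(A\to B))\to(A\to B)$
\item $A\land B\to A$ and $A\land B\to B$
\item $(A\to B)\land(A\to C)\to(A\to B\land C)$
\item $A\land(B\lor C)\to(A\land B)\lor(A\land C)$
\item $(A\to\no B)\to(B\to\no A)$
\item $\no\no A\to A$
\item $\forall xA\to A[s/x]$
\item $\forall x(C\to A)\to(C\to\forall xA)$, where $x$ is not free in $C$
\item $\forall x(C\lor A)\to C\lor\forall xA$, where $x$ is not free in $C$.
\end{enumerate}
The rules are modus ponens for $\to$, adjunction and generalization. A \emph{theory} is obtained by adding axioms. Bound variables are renamed whenever a substitution requires it.

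We write $A\preceq B$ if the theory under discussion proves $A\to B$. The following facts will be used without comment (see \cite{DR}). Provably equivalent formulas are interchangeable. Up to equivalence, formulas form a distributive lattice under $\preceq$, on which $\no$ is an order-reversing involution. The operation $\circ$ is commutative, associative and monotone, and $A\circ B\preceq C$ iff $A\preceq B\to C$. Moreover, $A\lor\no A$ is provable, and
$$A\land B\preceq A\circ B,\qquad (A\to B)\land A\preceq B,\qquad A\land\no B\preceq\no(A\to B).$$
The dual of axiom 12 is $C\land\exists xA\preceq\exists x(C\land A)$.

\begin{Lem}\label{propagation}
Let $E$ have no free variables other than $x,y$. If $E\preceq A[x/z]\leftrightarrow A[y/z]$ for all atomic $A$, then this holds for all $A$.
\end{Lem}

\begin{proof}
We may assume that $x,y,z$ are not bound in $A$, and use induction on $A$. Write $A_x,A_y$ for the two substitution instances. The steps for $\land$ and $\forall$ follow from monotonicity of $\circ$, and the step for $\no$ from contraposition. For $\to$, we use $E\preceq E\circ E$ to obtain
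$$E\circ(A_x\to B_x)\circ A_y\;\preceq\; E\circ(A_x\to B_x)\circ A_x\;\preceq\; E\circ B_x\;\preceq\; B_y,$$
and symmetrically.
\end{proof}

\subsection{The theories $\Rs$ and $\Rss$}

The language of arithmetic has $0$, $'$, $+$, $\cdot$ and $=$. We write $\bar k$ for the $k$-th numeral. The axioms of $\Rs$ are:
\begin{description}
\item[Identity:] $x=y\to(x=z\to y=z)$.
\item[Successor:] $x=y\leftrightarrow x'=y'$ \ and \ $\no(x'=0)$.
\item[Recursion:] $x+0=x$, \ $x+y'=(x+y)'$, \ $x\cdot0=0$, \ $x\cdot y'=x\cdot y+x$.
\item[Induction:] $A(0)\land\forall x(A(x)\to A(x'))\to\forall xA(x)$.
\end{description}
The theory $\Rss$ is the least extension of $\Rs$ closed under the \emph{$\omega$-rule}: from $A(\bar k)$ for all $k\in\IN$, infer $\forall xA(x)$.

\begin{Def}\label{ring}
(Ring models) For a commutative ring $K$, let $\widehat K$ be the following structure with domain $K$ and truth values $-1<0<1$. Terms are evaluated in $K$, with $x'=x+1$. An equation has value $0$ if it is true in $K$, and $-1$ otherwise. Negation changes the sign, and $\land$ and $\forall$ take minima. The value of $a\to b$ is $\max(-a,b)$ if $a\le b$, and $\min(-a,b)$ otherwise. A formula \emph{holds} if its value is at least $0$ under every assignment.
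\end{Def}

This is the matrix RM3, for which $\RQ$ is sound. Since $a\to b$ is at least $0$ iff $a\le b$, the Identity, Successor and Recursion axioms hold in $\widehat K$. The tuples at which a formula takes a given value form a set definable in the ring $K$, uniformly in $K$.

\begin{Lem}\label{ringind}
Suppose that $K$ is the only subset of $K$, definable with parameters, that contains $0$ and is closed under adding $1$. Then $\Rs$ holds in $\widehat K$. If $K=\IZ/m\IZ$ with $m\geq1$, then $\Rss$ holds in $\widehat K$.
\end{Lem}

\begin{proof}
Let $h$ be the value of the antecedent of an induction axiom for $A$. The set of elements at which $A$ has value at least $h$ is definable and contains $0$. It is closed under adding $1$, because $\min(a\to b,a)\le b$. So the consequent has value at least $h$. In $\IZ/m\IZ$ every element is named by a numeral, so the $\omega$-rule is sound too.
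\end{proof}

\subsection{Defined connectives}

We abbreviate $0=0$ by $\tr$.

\begin{Lem}[$\Rs$]\label{unit}
Equality is reflexive and symmetric, $(x=y)\preceq\tr$, and $\tr\preceq A\to A$ for every $A$.
\end{Lem}

\begin{proof}
Identity and $x+0=x$ give $x=x$. Permuting $x=y\to(x=x\to y=x)$ then gives symmetry. By Successor and Induction, $x=x$ is equivalent to $\tr$. Contracting $y=x\to(y=x\to x=x)$ now gives $(x=y)\preceq\tr$. Finally, $\tr\preceq(x=x)\preceq(x=y\to x=y)$. Apply Lemma \ref{propagation} with $E=\tr$, taking $x,y,z$ to be the same variable.
\end{proof}

By an \emph{arithmetic} we mean an extension of $\Rs$, possibly with more relation symbols, that proves Induction and $\tr\to(A\to A)$ for all formulas of its language. In an arithmetic, $A$ is provable iff $\tr\preceq A$. Call $X$ \emph{small} if $X\preceq\tr$, and let
$$X\supset Y\quad\text{abbreviate}\quad(X\to Y)\land\tr.$$
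The \emph{constant domain} scheme $\CD$ is the intuitionistic counterpart of axiom 12.

\begin{Lem}\label{small}
In an arithmetic, small formulas are closed under $\land,\lor,\supset,\forall,\exists$. With these connectives they obey intuitionistic predicate logic without falsum and identity, together with $\CD$ and induction.
\end{Lem}

\begin{proof}
Closure is clear. If $W,X$ are small, then $W\circ X\preceq\tr\circ X\preceq X$, and likewise $W\circ X\preceq W$. So $W\circ X$ is equivalent to $W\land X$, and
$$W\preceq X\supset Y\quad\text{iff}\quad W\land X\preceq Y.$$
Thus $\supset$ is a relative pseudo-complement in the lattice of small formulas, whose top is $\tr$. The quantifier rules and $\CD$ come from axioms 10--12. Induction with $\supset$ follows from Induction, since $X\supset Y\preceq X\to Y$.
\end{proof}

\begin{Lem}\label{congruence}
In an arithmetic, let $x\approx y$ be a small formula that is provably an equivalence relation, is preserved by successor, and satisfies the four Recursion axioms. Then $\approx$ is a congruence for $+$ and $\cdot$, and both operations are commutative up to $\approx$.
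\end{Lem}

\begin{proof}
By Lemma \ref{small} we may use the usual intuitionistic inductions, provided that no congruence law is used before it is proved. First prove
$$x\approx y\supset x+z\approx y+z,\quad 0+z\approx z,\quad x'+z\approx(x+z)',\quad x+z\approx z+x,$$
each by induction on $z$. Hence $+$ respects $\approx$ in both arguments, and associativity of $+$ follows by induction. Then prove, in the same way,
$$x\approx y\supset x\cdot z\approx y\cdot z,\quad 0\cdot z\approx0,\quad x'\cdot z\approx x\cdot z+z,\quad x\cdot z\approx z\cdot x.$$
The first and last of these give the congruence law for multiplication.
\end{proof}

\begin{Cor}[$\Rs$]\label{leibniz}
$(x=y)\preceq A(x)\leftrightarrow A(y)$ for every $A$. Every closed term is provably equal to the numeral of its value.
\end{Cor}

\begin{proof}
Lemma \ref{congruence} applies to $=$. This gives the second claim, and the first for atomic $A$, since equations are small. Now use Lemma \ref{propagation}.
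\end{proof}

\section{Non-classical predicates}\label{predicates}

In a model of relevant arithmetic, a formula $A(x)$ and its negation may hold of the same number. Following \cite{KO}, we record the situation by two classical predicates: ${!A}$ says that $A$ is true, and ${?A}$ says that $A$ is not false. Because of excluded middle, the second should imply the first. We now set up a classical theory of these predicates.

Let $\LP$ be the language of arithmetic with infinitely many predicate letters of each arity. We use Greek letters for its formulas, and $\lnot$ and $\Rightarrow$ for its negation and implication. The theories $\PA(\LP)$ and $\HA(\LP)$ are classical and intuitionistic arithmetic, with the identity axioms and induction for all formulas of $\LP$.

\begin{Def}\label{truth}
Let $S$ be an arithmetic. To each formula $A$ of $S$, with free variables $\vec x$, assign its own letter $P_A$. Write ${!A}$ for $P_A(\vec x)$, and ${?A}$ for $\lnot{!\no A}$. The set $\Gamma_S$ consists of the universal closures of:
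\begin{enumerate}
\item[(T1)] ${!A}$, for each theorem $A$ of $S$;
\item[(T2)] ${!(A\to B)}\land{!A}\Rightarrow{!B}$;
\item[(T3)] ${!A}\land{!B}\Rightarrow{!(A\land B)}$;
\item[(T4)] ${!(A\lor B)}\Rightarrow{!A}\lor{!B}$;
\item[(T5)] $\forall x\,{!A}\Rightarrow{!\forall xA}$;
\item[(T6)] ${!(A[\vec s/\vec x])}\Rightarrow({!A})[\vec s/\vec x]$, and its converse.
\end{enumerate}
We write $\PA^!_S$ for $\PA(\LP)+\Gamma_S$.
\end{Def}

By (T1) and (T2), if $A\preceq B$ in $S$, then $\PA^!_S$ proves ${!A}\Rightarrow{!B}$. The next definition is Meyer's metavaluation (see \cite{DR,Meyer98}), written as a translation into $\LP$.

\begin{Def}
The \emph{classical reading} $A^c$ of an arithmetical formula is given by
$$(s=r)^c:=(s=r),\qquad(\no A)^c:=\lnot A^c,\qquad(A\land B)^c:=A^c\land B^c,$$
$$(\forall xA)^c:=\forall xA^c,\qquad(A\to B)^c:={!(A\to B)}\land(A^c\Rightarrow B^c).$$
\end{Def}

By (T6), the reading commutes with substitution of terms, up to equivalence in $\PA^!_S$. If $A$ is $\to$-free, then $A^c$ is just $A$, regarded as a formula of $\PA$.

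\begin{Lem}[$\PA^!_S$]\label{sandwich}
${?A}\Rightarrow A^c$ and $A^c\Rightarrow{!A}$.
\end{Lem}

\begin{proof}
We prove $A^c\Rightarrow{!A}$ and $\lnot A^c\Rightarrow{!\no A}$ together, by induction on $A$.
\begin{itemize}
\item For equations, (T6) lets us assume that $A$ is $x=y$. The first claim follows from ${!(x=x)}$. The theory $S$ proves $\no(x'=0)$, $\no(0=y')$ and $\no(x=y)\to\no(x'=y')$. So the second claim follows by double induction on $x,y$ inside $\PA^!_S$.
\item For $\no A$, use the induction hypothesis and $A\preceq\no\no A$.
\item For $A\land B$ and $\forall xA$, the first claim follows from (T3) and (T5). The second follows from $\no A\preceq\no(A\land B)$, $\no B\preceq\no(A\land B)$ and $\no A\preceq\no\forall xA$.
\item For $A\to B$, the first claim holds by definition. Suppose $(A\to B)^c$ fails. If ${!(A\to B)}$ fails, then excluded middle and (T4) give ${!\no(A\to B)}$. Otherwise we have $A^c$ and $\lnot B^c$, hence ${!(A\land\no B)}$, and again ${!\no(A\to B)}$.\qedhere
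\end{itemize}
\end{proof}

\section{The theory $\Rh$}\label{theory}

Induction is meant to say that every number is reached from $0$ by taking successors. Classically, one scheme expresses this well enough to yield its many variants. Their derivations, however, tend to distinguish cases and to code finite sequences, and these devices break down when distinct numbers can be equal. So we adopt the variants directly.

\begin{Def}\label{scheme}
A formula of $\LP$ is \emph{positive} if it is built from atoms $P(\vec s)$ by $\land,\lor,\forall,\exists$. Identity may not occur in it. A \emph{clause} is the universal closure of a positive formula, or of an implication between two positive formulas. A \emph{Peano scheme} is a theorem of $\PA(\LP)$ of the form
$$\theta_1\land\dots\land\theta_k\Rightarrow\chi,$$
where the $\theta_i$ are clauses and $\chi$ is a positive sentence.
\end{Def}

Ordinary induction is a Peano scheme. So are induction on binary notation and the four-square theorem, in the forms
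$$P(0)\land\forall x\big(P(x)\Rightarrow P(2x)\land P(2x+1)\big)\Rightarrow\forall xP(x),$$
$$\forall a\forall b\forall c\forall d\,P(a^2+b^2+c^2+d^2)\Rightarrow\forall xP(x).$$
No Peano scheme contains a negation or an equation.

Let $\sigma$ assign to each predicate letter a formula of an arithmetic, possibly with parameters. We write $\varphi^\sigma$ for the result of making this substitution in $\varphi$ and replacing $\Rightarrow$ by $\to$. The \emph{instances} of a Peano scheme are the formulas
$$\textbf{Peano Schemes:}\qquad\tr\land\theta_1^\sigma\land\dots\land\theta_k^\sigma\to\chi^\sigma.$$

\begin{Def}
$\Rh$ is $\Rs$ together with all instances of Peano schemes in the language of arithmetic.
\end{Def}

The new axioms form a recursively enumerable set, so $\Rh$ is effectively axiomatizable. We check that the $\omega$-rule justifies them. The proof uses the familiar pair-extension construction (see \cite{DR}).

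\begin{Lem}\label{omega}
Let $S$ be an arithmetic in a countable language. Suppose that $S$ is closed under the $\omega$-rule, and that closed terms with the same value are interchangeable in $S$. Then $S$ proves all instances of Peano schemes in its language. In particular, $\Rh\subseteq\Rss$.
\end{Lem}

\begin{proof}
Suppose that an instance $H\to\chi^\sigma$ is unprovable. By the $\omega$-rule we may assume that it has no parameters. Starting from $(H,\chi^\sigma)$, we build pairs of sentences $(C,D)$ with $C\not\preceq D$, treating each sentence $A$ in turn.

By distributivity, one of $(C\land A,D)$ and $(C,D\lor A)$ is again such a pair. Pass to it, and call it $(C,D)$. If $A=\exists xB$ was added on the left, there is a $k$ with $C\land B(\bar k)\not\preceq D$. Otherwise the $\omega$-rule would give $C\preceq\exists x(C\land B)\preceq D$. Add this $B(\bar k)$ on the left too. If $A=\forall xB$ was added on the right, there is a $k$ with $C\not\preceq D\lor B(\bar k)$. Otherwise $C\preceq\forall x(D\lor B)\preceq D\lor\forall xB\preceq D$. Add this $B(\bar k)$ on the right too.

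Let $T$ be the set of sentences implied by some left component. Its complement is the set of sentences implying some right component. So $T$ is a prime filter that contains $H$ and omits $\chi^\sigma$. It contains a universal sentence iff it contains all its numerical instances, and an existential sentence iff it contains one.

Expand $\IN$ by letting $P$ hold of a tuple iff the corresponding numerical instance of $P^\sigma$ is in $T$. By induction, a positive sentence $\varphi$ is true in this expansion iff $\varphi^\sigma\in T$. The atomic case uses the assumption on closed terms. Since $H\in T$ and $(A\to B)\land A\preceq B$, all the clauses $\theta_i$ are true. Every expansion of $\IN$ satisfies $\PA(\LP)$, so $\chi$ is true. Thus $\chi^\sigma\in T$, a contradiction.

The hypotheses hold for $\Rss$ by Corollary \ref{leibniz}.
\end{proof}

\section{Admissibility of $\gamma$}\label{gamma}

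We first pass from a relevant proof to a classical proof about the extensions.

\begin{Lem}\label{sound}
Let $S$ be $\Rs$ or $\Rh$. The set of formulas $A$ with $\PA^!_S\vdash A^c$ contains all theorems of $S$, and is closed under the rules of $\RQ$ and under $\gamma$.
\end{Lem}

\begin{proof}
Closure under the four rules is immediate from the definition of $A^c$. For the axioms, consider a theorem of $S$ of the form
$$A_1\to(A_2\to\dots\to(A_k\to B)\dots),\qquad k\geq0.$$
To prove its reading, it suffices to derive $B^c$ from $A_1^c,\dots,A_k^c$. Indeed, each $A_i^c$ gives ${!A_i}$ by Lemma \ref{sandwich}, so (T1) and (T2) supply the required $!$-conjuncts one after another.

For the logical axioms, take $k=3$ in axiom 2, $k=2$ in axioms 3, 4, 6, 8 and 11, and $k=1$ in the others. In each case the derivation uses only classical logic and the fact that $(C\to D)^c$ implies $C^c\Rightarrow D^c$. Identity, Successor and Recursion reduce to their counterparts in $\PA$, where we treat the two halves of a biconditional separately. Induction for $A$ reduces to induction for $A^c$, which is available in $\PA(\LP)$.

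Finally, consider an instance of a Peano scheme. Let $\tau$ substitute $(P^\sigma)^c$ for each letter $P$, leaving the connectives of $\LP$ unchanged. For positive $\varphi$, the formula $(\varphi^\sigma)^c$ is equivalent to $\varphi^\tau$. Hence $(\theta_i^\sigma)^c$ implies $\theta_i^\tau$. The theorems of $\PA(\LP)$ are closed under substitution for predicate letters, so we obtain $\chi^\tau$, that is, $(\chi^\sigma)^c$.
\end{proof}

The Peano schemes take us back.

\begin{Lem}\label{return}
If $\PA^!_S\vdash B^c$, then some instance of a Peano scheme has a theorem of $S$ as its antecedent and the universal closure of $B$ as its consequent.
\end{Lem}

\begin{proof}
By Lemma \ref{sandwich}, $\PA^!_S$ proves the positive sentence $\forall\vec x\,{!B}$. Let $\theta_1,\dots,\theta_k$ be the members of $\Gamma_S$ used in the proof. They are clauses, so $\theta_1\land\dots\land\theta_k\Rightarrow\forall\vec x\,{!B}$ is a Peano scheme. Let $\sigma$ substitute $A$ for $P_A$. This turns (T1) into theorems of $S$, (T2) into $(A\to B)\land A\to B$, and (T3)--(T6) into instances of $A\to A$. So $S$ proves every $\theta_i^\sigma$.
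\end{proof}

\begin{Thm}\label{main}
$\Rh$ is effectively axiomatizable and admits $\gamma$. Its $\to$-free theorems are exactly the theorems of $\PA$, and $\Rs\subsetneq\Rh\subsetneq\Rss$.
\end{Thm}

\begin{proof}
Let $S=\Rh$. By Lemmas \ref{sound} and \ref{return},
$$S\vdash B\quad\text{iff}\quad\PA^!_S\vdash B^c.$$
So $S$ admits $\gamma$ and contains $\PA$. Conversely, if $\to$ is read as material implication, every proof in $S$ yields a proof in $\PA$.

The inclusion in $\Rss$ is Lemma \ref{omega}. It is proper because $\Rss$ proves every true $\to$-free sentence, by induction on negation normal forms, whereas $\PA$ does not. Finally, $\Rs$ does not admit $\gamma$, by \cite{FM} or by Theorem \ref{nofinite} below.
\end{proof}

\section{Forcing with pairs}\label{forcing}

We now remove classical logic from the justification of the Peano schemes. We use a forcing version of Friedman's translation \cite{Friedman}, in the manner of Coquand and Hofmann \cite{CH} and Avigad \cite{Avigad}. Our conditions have a positive and a negative extension, which need be neither disjoint nor exhaustive. The negative extension, together with $\CD$, lets us handle universal quantifiers on both sides of a clause.

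\begin{Thm}\label{conservation}
Every Peano scheme is provable in $\HA(\LP)+\CD$.
\end{Thm}

\begin{proof}
Fix a proof of $\theta_1\land\dots\land\theta_k\Rightarrow\chi$ in $\PA(\LP)$. We work in $\HA(\LP)+\CD$, assume the $\theta_i$, and derive $\chi$.

Let $\varphi_0,\dots,\varphi_m$ list the positive subformulas of the scheme, the formula $x=y$, and a formula $P(\vec x)$ for each letter in the proof. Let $\vec x_i$ be the free variables of $\varphi_i$. Using the coding of sequences in $\HA$, put
$$U(u):=\bigvee_{i\le m}\exists\vec x_i\,\big(u=\langle i,\vec x_i\rangle\land\varphi_i\big).$$
Call a formula \emph{listed} if it results from some $\varphi_i$ by substituting terms. Every listed $\varphi$ has a code $[\varphi]$, depending on its free variables, such that $U([\varphi])$ is equivalent to $\varphi$.

A \emph{condition} is a coded pair $p=(p^+,p^-)$ of finite sets. Write $q\sqsupseteq p$ if $q^+\supseteq p^+$ and $q^-\supseteq p^-$. Let $p^\land$ be $\forall u\in p^+\,U(u)$, and let $p^\lor$ be $\exists u\in p^-\,U(u)$. Define
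\begin{align*}
\Abs(p)&:=(p^\land\Rightarrow p^\lor) &&\text{($p$ is absurd),}\\
p\rhd\varphi&:=(p^\land\Rightarrow p^\lor\lor\varphi)&&\text{($p$ accepts $\varphi$),}\\
p\lhd\varphi&:=(p^\land\land\varphi\Rightarrow p^\lor)&&\text{($p$ rejects $\varphi$).}
\end{align*}
All three properties pass from $p$ to any $q\sqsupseteq p$. For listed $\varphi$ we have
\begin{align}
p\rhd\varphi\quad&\text{iff}\quad\forall q\sqsupseteq p\,\big(q\lhd\varphi\Rightarrow\Abs(q)\big),\label{acc}\\
p\lhd\varphi\quad&\text{iff}\quad\forall q\sqsupseteq p\,\big(q\rhd\varphi\Rightarrow\Abs(q)\big).\label{rej}
\end{align}
From left to right, this holds because a condition that both accepts and rejects $\varphi$ is absurd. From right to left, obtain $q$ by adding $[\varphi]$ to $p^-$ in (\ref{acc}), and to $p^+$ in (\ref{rej}).

Define $p\Vdash\varphi$ by recursion on $\varphi$:
\begin{itemize}
\item $p\Vdash\bot$ iff $\Abs(p)$, and $p\Vdash\alpha$ iff $p\rhd\alpha$ for atomic $\alpha$;
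\item $\Vdash$ commutes with $\land$ and $\forall$;
\item $p\Vdash\varphi\Rightarrow\psi$ iff every $q\sqsupseteq p$ that forces $\varphi$ forces $\psi$;
\item $\lnot\varphi$, $\varphi\lor\psi$ and $\exists x\varphi$ are treated as $\varphi\Rightarrow\bot$, $\lnot(\lnot\varphi\land\lnot\psi)$ and $\lnot\forall x\lnot\varphi$.
\end{itemize}

\noindent\textbf{Claim 1.} \emph{For listed $\varphi$, $p\Vdash\varphi$ iff $p\rhd\varphi$, and $p\Vdash\lnot\varphi$ iff $p\lhd\varphi$.}

\smallskip
The second equivalence follows from the first by (\ref{rej}). We prove the first by induction on $\varphi$. The atomic case is the definition. The case of $\land$ is distributivity, and the case of $\forall$ is $\CD$. By the induction hypothesis, $q$ forces $\forall x\lnot\psi$ iff $q\lhd\psi$ for all $x$, that is, iff $q\lhd\exists x\psi$. So (\ref{acc}) gives the case of $\exists$. Likewise $q$ forces $\lnot\psi_1\land\lnot\psi_2$ iff $q\lhd\psi_1\lor\psi_2$, which gives the case of $\lor$.

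\medskip\noindent\textbf{Claim 2.} \emph{Every condition forces every line of the fixed proof.}

\smallskip
Forcing is monotone, and an absurd condition forces every formula. So the usual soundness argument for Kripke forcing validates intuitionistic logic in $\bot,\land,\Rightarrow,\forall$. By Claim 1 and (\ref{acc}), $\lnot\lnot\alpha\Rightarrow\alpha$ is forced for atomic $\alpha$. In this fragment, stability of atoms implies stability of all formulas. Hence classical logic is forced.

Equality is decidable in $\HA$, so $p\Vdash s=r$ iff either $s=r$ or $\Abs(p)$. It follows that the axioms for identity, successor and recursion are forced. For induction, suppose that $q$ forces $\varphi(0)$ and $\forall x(\varphi(x)\Rightarrow\varphi(x'))$. Induction in $\HA(\LP)$ on the formula $q\Vdash\varphi(x)$ shows that $q$ forces $\forall x\varphi(x)$. This proves Claim 2.

\medskip
If $\varphi$ holds, then every condition accepts it. If $\varphi\Rightarrow\psi$ holds, then every condition that accepts $\varphi$ accepts $\psi$. By Claim 1, every condition therefore forces all the $\theta_i$. By Claim 2, $(\varnothing,\varnothing)$ forces $\chi$. So $(\varnothing,\varnothing)\rhd\chi$, and this is equivalent to $\chi$.
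\end{proof}

\section{Relevant arithmetic with order}\label{order}

To use Theorem \ref{conservation} in a relevant theory, we need an identity that behaves like that of $\HA$. In \cite[Section 5]{KO}, non-classical sets are assembled from classical data by using fixed sentences as truth values. We introduce an order in the same way. A correct inequality will have the value of $\tr$, and an incorrect one the value of a fixed sentence $\zeta$. The choices we consider are
$$\zeta_n:=(\bar n=0)\quad\text{for }1\le n<\infty,\qquad\qquad\zeta_\infty:=\exists z\,(z'=0).$$
In $\Rs$ each of these is small, and its negation is provable.

\begin{Def}
Let $1\le n\le\infty$. Add a relation symbol $\le$, and abbreviate $x\le y\land y\le x$ by $x\equiv y$. The theory $\Ro n$ consists of $\Rs$, with Induction for all formulas of the larger language, and:
\begin{description}
\item[Order:] $0\le y\leftrightarrow\tr$, \quad $x'\le0\leftrightarrow\zeta_n$, \quad $x'\le y'\leftrightarrow x\le y$.
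\item[Strict Recursion:] the four Recursion axioms with $\equiv$ in place of $=$.
\end{description}
\end{Def}

Substitutivity of $=$ in inequalities is not postulated. We write $\zeta$ for $\zeta_n$.

\begin{Lem}[$\Ro n$]\label{orderfacts}\
\begin{enumerate}
\item $\Ro n$ is an arithmetic, and $\zeta\preceq(x\le y)\preceq\tr$.
\item $\equiv$ is an equivalence relation and a congruence for $'$, $+$, $\cdot$ and $\le$.
\item $(x\equiv y)\preceq(x=y)\lor\zeta$.
\item $(x\equiv y)\land(x=y)\preceq A(x)\leftrightarrow A(y)$ for every $A$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first derive two rules. For \emph{proof by cases}, suppose that $D(0)$ and $D(y')$ are theorems. Then so is $D(y)$, by Induction on $\forall zD(z')\land D(y)$.

For \emph{double induction}, suppose that $A(0,y)$ and $A(x',0)$ are theorems and $A(x,y)\preceq A(x',y')$. Put $C(x):=\forall zA(z',0)\land\forall yA(x,y)$. Proof by cases on $y$ gives $C(x)\preceq A(x',y)$, so $C(x)\preceq C(x')$. Since $C(0)$ is a theorem, so is $A(x,y)$.

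\smallskip
1. Apply double induction to $\tr\to(x\le y\to x\le y)$, to $\zeta\to x\le y$, and to $x\le y\to\tr$. The Order axioms reduce the base cases to facts about $\tr$ and $\zeta$ in $\Rs$, and they give the steps by interchange of equivalents. Lemma \ref{propagation} then gives $\tr\preceq A\to A$ for all $A$.

2. We reason by Lemma \ref{small}. Reflexivity of $\le$ follows by induction. For transitivity, prove $\forall y\forall z(x\le y\land y\le z\supset x\le z)$ by induction on $x$. The base case holds since $0\le z$. In the successor step, distinguish cases on $y$ and $z$. If either is $0$, one premise is equivalent to $\zeta$, which implies every inequality. If both are successors, use the third Order axiom and the induction hypothesis. So $\equiv$ is an equivalence relation that respects $\le$ and $'$, and Lemma \ref{congruence} applies.

3. Use double induction, treating $x=0$ by cases on $y$. The formula $0\equiv0$ is equivalent to $\tr$, while $0\equiv y'$ and $x'\equiv0$ are equivalent to $\zeta$. The step follows from Order and Successor.

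4. For equations this follows from Corollary \ref{leibniz}. For inequalities it follows from 2, since they are small. Apply Lemma \ref{propagation}.
\end{proof}

\begin{Lem}[$\Ro n$]\label{uptozeta}
If $H\to\chi^\sigma$ is an instance of a Peano scheme, then $H\preceq\chi^\sigma\lor\zeta$.
\end{Lem}

\begin{proof}
Translate $\LP$ into the language of $\Ro n$ by
$$\bot^*:=\zeta,\qquad(s=r)^*:=(s\equiv r),\qquad P(\vec s)^*:=(P^\sigma(\vec s)\land\tr)\lor\zeta,$$
sending $\Rightarrow$ to $\supset$ and keeping $\land,\lor,\forall,\exists$. The parameters of $\sigma$ are kept apart from the variables of the formulas being translated. By induction, $\zeta\preceq\varphi^*\preceq\tr$ for all $\varphi$.

The translation sends theorems of $\HA(\LP)+\CD$ to theorems of $\Ro n$. The logic, $\CD$ and induction are covered by Lemma \ref{small} and $\zeta\preceq\varphi^*$. The axioms for successor and recursion follow from Order and Strict Recursion. The identity axioms for terms are Lemma \ref{orderfacts}(2). Those for predicate letters follow from parts 3 and 4, which give
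$$(x\equiv y)\land\big((A(x)\land\tr)\lor\zeta\big)\;\preceq\;(A(y)\land\tr)\lor\zeta.$$
So Theorem \ref{conservation} yields $\tr\land\theta_1^*\land\dots\land\theta_k^*\preceq\chi^*$.

For positive $\varphi$, distributivity and axiom 12 with its dual show that $\varphi^*$ is equivalent to $(\varphi^\sigma\land\tr)\lor\zeta$. For positive $\varphi,\psi$ we therefore have $\tr\land(\varphi^\sigma\to\psi^\sigma)\land\varphi^*\preceq\psi^*$, and so $\tr\land(\varphi^\sigma\to\psi^\sigma)\preceq\varphi^*\supset\psi^*$. Thus $\tr\land\theta^\sigma\preceq\theta^*$ for every clause $\theta$. We conclude that $H\preceq\chi^*\preceq\chi^\sigma\lor\zeta$.
\end{proof}

For finite $n$ the disjunct $\zeta$ can be removed, because under the assumption $\zeta$ there are only finitely many numbers.

\begin{Thm}\label{ordermain}
Let $1\le n<\infty$.
\begin{enumerate}
\item $\Ro n$ proves all instances of Peano schemes in its language. In particular, it contains $\Rh$ and $\PA$.
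\item $\Ro n$ admits $\gamma$.
\item $\Ro n$ has a three-valued model with $n$ elements, in which $0=1$ fails if $n\geq2$.
\end{enumerate}
\end{Thm}

\begin{proof}
1. Let $S=\Ro n+\zeta$. In $S$ we have $\tr\preceq\zeta\preceq(x\equiv y)$. So Lemma \ref{orderfacts}(4) gives $(x=y)\preceq A(x)\leftrightarrow A(y)$ for all $A$, and closed terms with the same value are interchangeable. By Induction and $\bar n=0$, the theory $S$ proves
$$x=\bar0\lor\dots\lor x=\overline{n-1}.$$
If $S\vdash A(\bar k)$, then $(x=\bar k)\preceq A(x)$ in $S$. Hence $S$ is closed under the $\omega$-rule. By Lemma \ref{omega}, it proves every instance $H\to\chi^\sigma$.

If $S\vdash A$, then $\zeta\preceq A$ in $\Ro n$. This follows by induction on the proof, using $\zeta\preceq\tr$ for the axioms of $\Ro n$ and $\zeta\preceq\zeta\circ\zeta$ for modus ponens. So $\zeta\land H\preceq\chi^\sigma$ in $\Ro n$. Lemma \ref{uptozeta} now gives
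$$H\;\preceq\;\chi^\sigma\lor(\zeta\land H)\;\preceq\;\chi^\sigma.$$

2. Extend the classical reading by $(s\le r)^c:=\exists z(s+z=r)$, and take $\Ro n$ as the theory in Definition \ref{truth}. Lemma \ref{sandwich} holds for the new atoms by double induction inside the classical theory, because $\Ro n$ proves $0\le y$, $\no(x'\le0)$ and $x\le y\leftrightarrow x'\le y'$. The proof of Lemma \ref{sound} covers the new axioms, as they reduce to theorems of $\PA$. Lemma \ref{return} is unchanged. By part 1, $\Ro n$ therefore proves exactly the formulas whose readings are provable, and these are closed under $\gamma$.

3. Take $\widehat K$ with $K=\IZ/n\IZ$, and give every inequality the value $0$. Both $\tr$ and $\zeta_n$ have value $0$, so Order and Strict Recursion hold. Induction holds as in Lemma \ref{ringind}.
\end{proof}

\begin{Remark}
Thus $\Ro2$ has the combination of properties that Meyer had hoped for in $\Rs$: it admits $\gamma$, it contains $\PA$, and a finite model shows that it does not prove $0=1$. By G\"odel's second theorem, $\PA$ cannot prove that $\Ro2$ contains $\PA$. The step of our argument that goes beyond $\PA$ is the appeal to truth in $\IN$ in Lemma \ref{omega}.
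\end{Remark}

The case $n=\infty$ tells us about $\Rs$ itself.

\begin{Thm}\label{least}
The least extension of $\Rs$ that admits $\gamma$ has as its theorems exactly the formulas $B$ such that
$$\Rs\vdash B\lor\exists z\,(z'=0).$$
These include all theorems of $\PA$.
\end{Thm}

\begin{proof}
We first check that defining $x\le y$ as $\exists z(x+z=y)$ turns the axioms of $\Ro\infty$ into theorems of $\Rs$. We use the identities from the proof of Lemma \ref{congruence}. Strict Recursion follows from Recursion, with witness $0$. The first Order axiom follows from $0+y=y$ and the smallness of equations. The third Order axiom and $(x'\le0)\preceq\zeta_\infty$ follow from $x'+z=(x+z)'$. Conversely,
$$(w'=0)\;\preceq\;(w'\cdot x'=0)\;\preceq\;(x'+w\cdot x'=0)\;\preceq\;(x'\le0).$$
So Lemma \ref{uptozeta} holds in $\Rs$, with $\zeta=\zeta_\infty$.

Let $G$ be the set of $B$ with $\PA^!_{\Rs}\vdash B^c$. If $B\in G$, then Lemmas \ref{return} and \ref{uptozeta} give $\Rs\vdash B\lor\zeta_\infty$. The converse follows from Lemma \ref{sound}, since $\PA$ refutes $\zeta_\infty^c$. By the same lemma, $G$ is a theory that extends $\Rs$ and admits $\gamma$. It clearly contains $\PA$. Since $\Rs\vdash\no\zeta_\infty$, every extension of $\Rs$ that admits $\gamma$ contains $G$.
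\end{proof}

\section{Finite extensions of $\Rs$}\label{finite}

The theory $\Rh$ has infinitely many new axioms, and $\Ro n$ has a new symbol. One or the other is unavoidable. We follow the strategy of \cite{FM}, but replace the complex numbers by fields that resemble finite fields more closely.

A field is \emph{pseudo-algebraically closed} (PAC) if every absolutely irreducible variety over it has a rational point. It is \emph{pseudo-finite} if it is perfect, PAC, and has exactly one extension of each finite degree. These conditions are first-order axiomatizable. We use three known results.
\begin{enumerate}
\item[(F1)] The pseudo-finite fields of characteristic $0$ are exactly the fields elementarily equivalent to non-principal ultraproducts of the prime fields $\IF_p$ \cite{Ax}.
\item[(F2)] Algebraic extensions of PAC fields are PAC \cite[Chapter 11]{FJ}.
\item[(F3)] A perfect PAC field with finitely many extensions of each degree is supersimple of SU-rank $1$ \cite{Hrushovski}. Hence no uniformly definable family of its subsets contains an infinite strict chain, and every infinite definable additive subgroup has finite index (see \cite{Wagner}).
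\end{enumerate}

\begin{Thm}\label{nofinite}
No extension of $\Rs$ by finitely many theorems of $\Rss$ contains $\PA$. In particular, no such extension admits $\gamma$.
\end{Thm}

\begin{proof}
Let $C$ be the conjunction of the universal closures of the new axioms. There is a sentence $C^\circ$ of the language of rings such that $C$ holds in $\widehat K$ iff $K\models C^\circ$. By Lemma \ref{ringind}, $C^\circ$ is true in every $\IF_p$. By (F1) and compactness, there is a prime $\ell$ such that $C^\circ$ is true in every PAC field of characteristic $0$ with exactly one extension of each degree $d<\ell$.

Let $F$ be a non-principal ultraproduct of the fields $\IF_p$ with $p\equiv1\pmod\ell$. It contains a primitive $\ell$-th root of unity $\xi$, and its absolute Galois group is the product $\prod_q\IZ_q$ of the $q$-adic integers. Let $K$ be the fixed field of $\prod_{q\neq\ell}\IZ_q$. By (F2), $K$ is PAC. It has exactly one extension of each degree prime to $\ell$, and no other finite extensions. So $C$ holds in $\widehat K$.

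Suppose that $X\subseteq K$ is definable, $0\in X$ and $X+1\subseteq X$. If this inclusion were proper, the translates $X+k$ would form an infinite strict chain, contrary to (F3). So the definable group $\{a:X+a=X\}$ contains $1$, and is infinite. By (F3) it has finite index. Since $(K,+)$ is divisible, this group is $K$, and so $X=K$. By Lemma \ref{ringind}, $\Rs+C$ holds in $\widehat K$.

Now put $m(w):=1+\ell w+(\ell w)^2+\dots+(\ell w)^{\ell-1}$, and consider
$$D:=\forall w\,\exists y\,\forall z\,\exists a\,\exists b\;\big(a\cdot(z^\ell+y)=1+b\cdot m(w)\big).$$
The following argument proves $D$ in $\PA$. Let $p$ be a prime dividing $m(w)$. Then $p\neq\ell$, so $\ell w\not\equiv1\pmod p$, while $(\ell w)^\ell\equiv1\pmod p$. Thus $z\mapsto z^\ell$ is not injective modulo $p$, and so it is not surjective. By the Chinese remainder theorem, choose $y\geq1$ such that $-y$ is not an $\ell$-th power modulo any prime divisor of $m(w)$. Then every $z^\ell+y$ is positive and coprime to $m(w)$, which gives $a$ and $b$.

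In $K$, take $w=\xi/\ell$, so that $m(w)=0$. A polynomial $Z^\ell+y$ of prime degree is either irreducible or has a root, and $K$ has no extension of degree $\ell$. So for every $y$ there is a $z$ with $z^\ell+y=0$, and the equation in $D$ becomes $0=1$. Hence $D$ has value $-1$ in $\widehat K$, and $\Rs+C\nvdash D$. The last assertion follows from Theorem \ref{least}.
\end{proof}

\section{Future Work}

The results leave several questions open.
\begin{enumerate}
\item \textbf{Order and the $\omega$-rule.} We proved that $\Rh$ is contained both in $\Rss$ and, for finite $n$, in $\Ro n$. We have not shown that every $\le$-free theorem of $\Ro n$ belongs to $\Rss$. Is this the case?

\item \textbf{Finitely many schemes.} Theorem \ref{nofinite} concerns finitely many sentences. Can the instances of finitely many Peano schemes make $\gamma$ admissible in the original language?

\item \textbf{The least solution.} The theory $\Rh$ contains the theory of Theorem \ref{least}. Is the inclusion proper?

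\item \textbf{Other base logics.} Lemma \ref{small} uses permutation and contraction. It would be interesting to know how much of Section \ref{order} survives over the weaker relevant logics E and T.
\end{enumerate}

\end{document}
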